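\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\calR}{\mathcal R}
\newcommand{\calE}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\drop}{\mathrm{drop}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Private Distance Queries Beyond Embeddings:\\
Optimal Efficient Release in $\ell_p$ and in Arbitrary Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

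\begin{document}
\maketitle

\begin{abstract}
A distance query asks for the average distance from a given point to the $n$
records of a private database. Efficient differentially private mechanisms with
small additive error have been known for metrics that embed into $\ell_1$. We
give such mechanisms for every $\ell_p$ with $2<p<\infty$, where no good
embedding exists. For any fixed $\eta>0$, our interactive mechanism answers $k$
adaptive queries in polynomial time with error
$n^{-\min\{1/2,\,2/p\}+\eta}\,\polylog(k)$, independent of the dimension. For
$p\ge4$ this exponent is optimal even among inefficient mechanisms. We also
build, in polynomial time, a private data structure that answers all $\ell_p$
queries, a task for which factorization mechanisms need exponentially many
records. For an arbitrary metric, we improve the approximation ratio of Huang
and Roth from $O(\log k)$ to $3+\eta$, with additive error $\tilde O(1/n)$ and
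without knowing the queries in advance, and we show that $3$ is optimal.
Finally, their conjecture that all convex Lipschitz queries can be answered
efficiently is false if one-way functions exist.
\end{abstract}

\section{Introduction}

Suppose that a hospital keeps a profile of each patient it has treated, and that
outside clinicians want to know how closely a new case resembles the patients on
file. A natural score is the average distance from the new case to the stored
profiles. The right distance depends on the application. It might be edit
distance between sequences. It might be an $\ell_p$ norm with large $p$, which
emphasizes severe discrepancies in a few measurements. The hospital would like
to supply very many such scores while guaranteeing \emph{differential privacy}
to its patients.

Huang and Roth \cite{HR14} proposed these \emph{distance queries} as a test case
for a basic question: which high-dimensional classes of linear queries can be
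answered privately in polynomial time? Generic mechanisms \cite{BLR08,HR10}
answer exponentially many queries, but take time exponential in the dimension
$\ell$. If one-way functions exist, no efficient mechanism answers
$n^{2+o(1)}$ arbitrary queries on $n$ records \cite{Ull13}. Huang and Roth gave
an efficient mechanism for $\ell_1$ and reached other metrics by embedding them
into $\ell_1$. This yields additive error for $\ell_p$ with $p\le2$. For a
general metric it loses a factor $O(\log k)$ and needs all $k$ queries in
advance. They asked which other metrics are amenable to private release, and
conjectured that all convex Lipschitz queries can be answered efficiently with
error $\tilde O(\poly(\ell,\log k)/\sqrt n)$.

In this paper we show that every $\ell_p$ with $p<\infty$ is amenable, determine
the best ratio for general metrics, and refute the conjecture. Suppressing the
privacy parameters, our results are as follows.

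\begin{itemize}
\item \textbf{$\ell_p$ distances.} For fixed $p\ge2$ and $\eta>0$, adaptive
queries can be answered in polynomial time with purely additive error
$n^{-\min\{1/2,2/p\}+\eta}\,\polylog(k)$ in any dimension
(Theorem~\ref{thm:interactive}). Dimension-free error must be
$\tilde\Omega(n^{-2/p})$ regardless of running time
(Theorem~\ref{thm:lower}). Offline, $\poly(\ell/\alpha)$ records suffice to
answer all queries with error $\alpha$ (Theorem~\ref{thm:offline}), whereas for
$p>2$ factorization mechanisms need $\exp(\alpha^{-\Omega(1)})$
(Theorem~\ref{thm:gamma}).

\item \textbf{Arbitrary metrics.} With $n+1$ distance evaluations per query, an
interactive mechanism achieves ratio $3+\eta$ and additive error
$\tilde O(1/n)$ (Theorem~\ref{thm:metric}). No constant below $3$ is possible
(Theorems~\ref{thm:lower} and~\ref{thm:hard}).

\item \textbf{Convex Lipschitz queries.} If one-way functions exist, no efficient
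mechanism answers these with any constant error below $1/2$
(Theorem~\ref{thm:hard}).
\end{itemize}

The first item is our main technical contribution. The other two have short
proofs, and the last is a reduction to Ullman's hardness construction.

\subsection{Our Techniques}

An embedding fixes the representation of a record before seeing any data. For
$p>2$ no fixed Euclidean representation is good enough, so we let the
representation change. Past queries are public points of the space, and we use a
few of them as \emph{centers}. Each record is described relative to a nearby
center, at the scale of its distance to that center. If a new query is much
closer to many records than their centers are, it becomes a center itself. A
potential argument shows that this happens rarely. In an arbitrary metric, one
center and the triangle inequality already give ratio $3+\eta$.

In $\ell_p$, centers let us assume that the normalized quantity
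$\|x-y\|_p^p$ is bounded away from zero. On that range, the $p$-th root is
approximated within $\alpha$ by a polynomial of degree $O(\log(1/\alpha))$. We
write $\|x-y\|_p^p$ as a sum of inner products, grouped into layers by the ratio
between the coordinates of $x$ and of $y$. Layer $s$ has value $O(2^{-s})$ and
Euclidean cost $O(2^{s(p/2-1)})$. This structure lets us compress a record to
$O(\log(1/\alpha))$ bits, from which its distance to a query can be estimated
almost without bias.

The compressed records form a universe of polynomial size, on which private
multiplicative weights runs efficiently. We run one copy for each level of the
expansion. Deep levels are expensive to learn but have small sensitivity, and
balancing these two effects gives the exponent $2/p$.

\subsection{Related Work}

The closest work is that of Huang and Roth \cite{HR14}. Backurs et al.\
\cite{BLMST24} improved the offline bounds for $\ell_1$ and $\ell_2$, allowing a
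small relative error, and also treated the powers $\|x-y\|_p^p$. Those powers
split into one-dimensional sums, but their average does not determine the
average distance. Private kernel density estimation \cite{WNM23,BLMST24} relies
on fixed feature maps. We know of no earlier efficient mechanism that answers
many more than $n^2$ queries with vanishing additive error for $\ell_p$ with
$p>2$, or with a constant ratio for general metrics.

Factorization mechanisms \cite{ENU20} are the main general tool for efficient
query release, and they have recently been made interactive
\cite{NTU26,NT26}. Theorem~\ref{thm:gamma} shows that the $\ell_p$ distance
matrix has no factorization of polynomial norm. Its hard instance is modeled on
the gap-$\ell_\infty$ problem \cite{BJKS04}, and it uses Markov's inequality as
in \cite{NS94}. Ghazi et al.\ \cite{GGKKKM26} prove computational hardness for
private coresets, a more restricted form of output than ours.

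Several of our ingredients come from elsewhere. We use the sparse vector
technique \cite{DR14} and private multiplicative weights \cite{HR10}, with
experts that may be asleep \cite{FSSW97}. Compressing records before running a
generic mechanism goes back to the halfspace algorithm of \cite{BLR08}.
Recentering $\ell_p$ data and then mapping it into Hilbert space is familiar from
nearest neighbor search and average-distortion sketching
\cite{BG19,ANNRW18,BBMWWZ24}, where it gives multiplicative approximations. We
also use sign sketches \cite{Cha02}, products of independent estimators for
polynomials \cite{KK12}, and the idea of finding private centers by hashing
\cite{NS18}. The triangle inequality estimate behind the ratio $3$ is folklore.
Our lower bounds for general mechanisms use fingerprinting codes
\cite{Tar08} in the manner of \cite{Ull13,BUV14}.

\section{Preliminaries}

\subsection{Model}

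Let $(\X,d)$ be a metric space of diameter at most $1$, and let $\D\in\X^n$ be a
database. The answer to a query $y\in\X$ is
\[
F(y)=\E_{x\sim\D}\,d(x,y),
\]
where $x\sim\D$ denotes a uniformly random record. An \emph{interactive}
mechanism receives $k$ adaptively chosen queries and answers each before seeing
the next. An \emph{offline} mechanism publishes a data structure from which any
query can be answered. We count real arithmetic, elementary functions, and
sampling from standard distributions at unit cost. Throughout, $\eps\in(0,1]$
and $\delta,\beta\in(0,1/2)$.

\subsection{Differential Privacy}

Two databases are adjacent if they differ in one record. A function has
sensitivity $\Delta$ if its values on adjacent databases differ by at most
$\Delta$.

\begin{definition}
A mechanism is \emph{$(\eps,\delta)$-differentially private} if, for every
analyst, all adjacent $\D,\D'$ and every set $S$ of transcripts,
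$\Pr_\D[S]\le e^\eps\Pr_{\D'}[S]+\delta$. We omit $\delta$ when it is zero. The
mechanism is \emph{$(\alpha,\beta)$-accurate} if with probability at least
$1-\beta$ all of its answers are within $\alpha$ of the truth. In the offline
setting this refers to all $y\in\X$ at once.
\end{definition}

We use the Laplace mechanism and the following standard tool.

\begin{lemma}[Sparse vector {\cite[Section 3.6]{DR14}}]\label{lem:svt}
For every budget $T$ there is an $(\eps,\delta)$-differentially private
\emph{tester} that receives up to $k'$ adaptively chosen functions $g$ of
sensitivity $\Delta$, replies \emph{high} or \emph{low} to each, and halts after
$T$ high replies. With probability $1-\beta$, every high reply has
$g(\D)\ge-E$ and every low reply has $g(\D)\le E$, where
\[
E=O\Big(\frac{\Delta}{\eps}\sqrt{T\log(1/\delta)}\,
\log\frac{k'+T}{\beta}\Big).
\]
\end{lemma}

When several private interactive mechanisms are run with arbitrary interleaving,
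their parameters $\eps$ and $\delta$ add up \cite{Lyu22,VZ23}.

\section{Releasing $\ell_p$-Distance Queries}

In this section $p\ge2$ is fixed, $\|\cdot\|$ is the $\ell_p$ norm, $|\cdot|_2$
is the Euclidean norm, and $\X=\{x\in\R^\ell:\|x\|\le1/2\}$. Constants and
degrees of polynomials may depend on $p$ and on the fixed parameters $\eta$ and
$K$ below, but on nothing else.

\begin{theorem}\label{thm:interactive}
For every fixed $\eta>0$ there is an interactive $(\eps,\delta)$-differentially
private mechanism that is $(\alpha,\beta)$-accurate for $k$ distance queries in
$\X$, with
\[
\alpha=O\left(\Big(\frac{\sqrt{\log(1/\delta)}\,\log(k/\beta)}{\eps n}
\Big)^{\min\{1/2,\;2/p\}-\eta}\right).
\]
Its running time per query is $\poly(n,\ell,\log(1/\beta))$.
\end{theorem}

\begin{theorem}\label{thm:offline}
There is an offline $\eps$-differentially private mechanism that is
$(\alpha,\beta)$-accurate for all distance queries in $\X$ whenever
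$n\ge\poly(\ell,1/\alpha,1/\eps,\log(1/\beta))$. Building and querying the data
structure take polynomial time.
\end{theorem}

\begin{remark}
The degrees of these polynomials grow rapidly with $p$, and in
Theorem~\ref{thm:interactive} also with $1/\eta$. We make no claim of
practicality for these two mechanisms.
\end{remark}

\paragraph{Proof Overview}
Section~\ref{sec:layers} decomposes the $p$-th power of the distance into layers
of inner products. Section~\ref{sec:sketch} turns the decomposition into a short
sketch of a record, valid for all queries that are not too close to it.
Section~\ref{sec:proof1} combines the sketch with centers taken from the query
stream. Section~\ref{sec:proof2} finds centers without any queries.

It suffices to achieve error $O(\alpha)$ for $\alpha$ below a suitable constant.
Set $L=\lceil\log_2(1/\alpha)\rceil$, and let $\calR=\{1,1/2,\dots,2^{-L}\}$ be
the set of \emph{scales}. Let $\omega=1/\lceil\ell/\alpha\rceil$. A \emph{grid
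point} is an element of $\omega\Z^\ell$, and $[x]$ is the grid point obtained by
rounding each coordinate of $x$ toward zero. Thus $\|[x]\|\le\|x\|$ and
$\|[x]-x\|\le\alpha$.

\subsection{Decomposing the Distance into Layers}\label{sec:layers}

\begin{lemma}\label{lem:layers}
There is a map $\xi$ from grid points of the unit ball to Euclidean unit vectors
of dimension $\poly(\ell/\alpha)$ such that
\begin{equation}\label{eq:holder}
C^{-1}\|u-u'\|^{p/2}\le|\xi(u)-\xi(u')|_2\le C\|u-u'\|^{1/2}.
\end{equation}
Moreover, for every grid point $v$ there are vectors $b_0,b_1,\dots$, finitely
many of them nonzero, such that with $W=1+\|v\|$ and for all $u$,
\[
1-\frac{\|u-v\|^p}{W^p}=\sum_{s\ge0}\ip{\xi(u)}{b_s},\qquad
|\ip{\xi(u)}{b_s}|\le C2^{-s},\qquad |b_s|_2\le C2^{s(p/2-1)}.
\]
Here $C$ depends only on $p$, and all the vectors are computable in polynomial
time.
\end{lemma}

\begin{proof}
A \emph{step} is a pair $e=(a,w)$ with $a\in[\ell]$ and
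$w\in\{\pm\omega,\pm2\omega,\dots,\pm1\}$. Let $w^-=w-\omega\,\sgn(w)$, and give
the step the weight
\[
\lambda_e=|w|^p-|w^-|^p\ge\omega|w|^{p-1}.
\]
Let $I(u)$ be the set of steps $(a,w)$ with $w$ between $0$ and $u_a$, including
$u_a$. Its total weight is $\lambda(I(u))=\|u\|^p\le1$. Define the unit vector
\[
\xi(u)=\tfrac12\Big(\big(\sqrt{\lambda_e}\,\one[e\in I(u)]\big)_e,\ \
\|u\|^p,\ \ 1,\ \ \sqrt{3-\|u\|^p-\|u\|^{2p}}\Big).
\]
The symmetric difference of $I(u)$ and $I(u')$ has weight
$\sum_a\big|\sgn(u_a)|u_a|^p-\sgn(u'_a)|u'_a|^p\big|$. This is at least
$2^{1-p}\|u-u'\|^p$, and by H\"older's inequality it is at most $2p\|u-u'\|$.
The last three coordinates of $\xi$ are Lipschitz functions of $\|u\|$. This
proves \eqref{eq:holder}.

Now fix $v$. Let $\kappa(w,z)=|w-z|^p-|w|^p-|z|^p$, so that $\kappa(0,z)=0$. For
$e=(a,w)$ put
\[
\psi_e=\frac{\kappa(w,v_a)-\kappa(w^-,v_a)}{\lambda_eW^p},\qquad
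\rho_e=\frac{|v_a|}{W|w|}.
\]
Telescoping in each coordinate gives
\begin{equation}\label{eq:telescope}
\frac{\|u-v\|^p}{W^p}=\frac{\|u\|^p+\|v\|^p}{W^p}
+\sum_{e\in I(u)}\lambda_e\psi_e.
\end{equation}
We need two estimates. First, $|\partial_w\kappa(w,z)|\le
p^2|z|(|w|+|z|)^{p-2}$. Since $W\ge1$, this gives
\[
|\psi_e|\le p^2\,\frac{W\rho_e(1+W\rho_e)^{p-2}}{W^p}
\le p^2\rho_e(1+\rho_e)^{p-2}.
\]
Second, a step has $\rho_e\ge\tau$ only if $|w|\le|v_a|/(W\tau)$. Hence the total
weight of such steps is at most $2\sum_a(|v_a|/(W\tau))^p\le2\tau^{-p}$.

For $i\in\Z$ let $S_i=\{e:2^i\le\rho_e<2^{i+1}\}$, so that
$\lambda(S_i)\le2\cdot2^{-ip}$. Steps in no $S_i$ have $\psi_e=0$. For $i\ge0$ we
have $|\psi_e|=O(2^{i(p-1)})$ on $S_i$. For $i<0$ we have $|\psi_e|=O(2^i)$ on
$S_i$, and we also use $\lambda(I(u))\le1$. In both cases,
\[
\sum_{e\in S_i\cap I(u)}\lambda_e|\psi_e|=O(2^{-|i|}),\qquad
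\sum_{e\in S_i}\lambda_e\psi_e^2=O(2^{|i|(p-2)}).
\]
Let $b_s$ have entry $-2\sqrt{\lambda_e}\,\psi_e$ for $e\in S_s\cup S_{-s}$ and
zero elsewhere, except that the last three coordinates of $b_0$ are $-2/W^p$,
$2(1-\|v\|^p/W^p)$ and $0$. The claimed identity is \eqref{eq:telescope}, and the
claimed bounds follow from the last display.
\end{proof}

\subsection{Sketching a Record with Logarithmically Many Bits}\label{sec:sketch}

An \emph{anchor} is a pair $A=(c,r)$ with $c\in\R^\ell$ and $r\in\calR$. It
\emph{covers} $x$ if $\|x-c\|\le r$. Fix $\eta\in(0,1/2)$ and $K\ge2$, and set
\[
\theta_+=2^{1-\eta},\qquad\theta_-=2^{1-p/2-\eta}.
\]
Let $J$ be the least integer with $\theta_+^J\ge\alpha^{-1-\eta}$. Then
$2^J\le2\alpha^{-(1+\eta)/(1-\eta)}$.

The next lemma splits the distance into $J+1$ \emph{levels} $f_j$, each of which
can be estimated from a short sketch.

\begin{lemma}\label{lem:sketch}
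Let $B=O(\log(1/\alpha))$ and $N=\poly(\ell/\alpha)\log(1/\beta)$ be suitably
chosen. There are functions $f_0,\dots,f_J$, and a data-independent random choice
of sketches $\sigma_\nu(A,x)\in\{\pm1\}^B$ for $\nu\in[N]$ and decoders
$h_0,\dots,h_J$, all computable in polynomial time, with the following
properties. For all $x,y\in\X$ and every anchor $A=(c,r)$ covering $x$:
\begin{enumerate}
\item[(a)] $\big|\sum_{j=0}^Jf_j(A,x,y)-\|x-y\|\big|\le
11\alpha+3r\cdot\one[\|x-y\|\le r/K]$.
\item[(b)] $|f_j(A,x,y)|\le6\alpha^{-\eta}\theta_+^{-j}$. Also,
$|h_j|\le\Gamma_j:=6\alpha^{-2\eta}\theta_-^{-j}$ on all arguments.
\item[(c)] With probability $1-\beta$, simultaneously for all such $A,x,y$ and
all $j$,
\[
\Big|\frac1N\sum_{\nu=1}^Nh_j\big(A,\nu,\sigma_\nu(A,x),y\big)
-f_j(A,x,y)\Big|\le\alpha^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=[(x-c)/r]$, $v=[(y-c)/r]$, $W=1+\|v\|$ and $t=\|u-v\|^p/W^p\in[0,1]$. Since
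$A$ covers $x$, we have $\|y-c\|\le2$, and so $rW\le3$. (The decoders output $0$
when $\|y-c\|>2$.) Rounding gives $|rWt^{1/p}-\|x-y\||\le2\alpha$.

\medskip\noindent\emph{A polynomial for the root.}
The binomial series reads $(1-z)^{1/p}=1-\sum_{m\ge1}a_mz^m$, where $a_m\ge0$ and
$\sum_ma_m=1$. Let
\[
M=\lceil(5K)^p\ln(1/\alpha)\rceil,\qquad P(z)=1-\sum_{m=1}^Ma_mz^m.
\]
Then $0\le P(1-t)-t^{1/p}\le(1-t)^M$. If $\|x-y\|>r/K$, then
$\|u-v\|\ge1/(2K)$, and so $W\le2+\|u-v\|\le5K\|u-v\|$. In this case
$t\ge(5K)^{-p}$ and $(1-t)^M\le\alpha$. If instead $\|x-y\|\le r/K$, then
$W\le5/2$. Therefore
\begin{equation}\label{eq:root}
\big|rW\,P(1-t)-\|x-y\|\big|\le5\alpha+3r\cdot\one[\|x-y\|\le r/K].
\end{equation}

\medskip\noindent\emph{The levels.}
Let $\tau=\eta/(4(5K)^p)$, so that $(1+2\tau)^M\le\alpha^{-\eta}$. For a formal
polynomial $Q(X)=\sum_jQ_jX^j$, write $\|Q\|_\theta=\sum_j|Q_j|\theta^j$. This
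norm is submultiplicative.

Take the vectors $b_s$ from Lemma~\ref{lem:layers} and merge the first few:
let $\bar b_0=\sum_{s\le s_0}b_s$ and $\bar b_s=b_{s_0+s}$ for $s\ge1$. Define
\[
Z(X)=\sum_{s\ge0}Z_sX^s,\qquad Z_s=\ip{\xi(u)}{\bar b_s}.
\]
Choose the constant $s_0$ so large that $\sum_{s\ge1}|Z_s|\theta_+^s\le\tau/2$ for
all $u,v$. Since $Z(1)=1-t\in[0,1]$, we get $|Z_0|\le1+\tau/2$ and
$\|Z\|_{\theta_+}\le1+\tau$. Hence the polynomial $G(X)=P(Z(X))$ satisfies
\[
\|G\|_{\theta_+}\le1+(1+\tau)^M\le2\alpha^{-\eta},\qquad G(1)=P(1-t).
\]
Set $f_j(A,x,y)=rW\,G_j$. The first bound in (b) follows. Moreover,
$\sum_{j>J}|G_j|\le2\alpha^{-\eta}\theta_+^{-J}\le2\alpha$, which together with
\eqref{eq:root} gives (a).

\medskip\noindent\emph{The sketch.}
Let $m_0$ be a constant chosen below, and let $B=Mm_0$. Draw independent standard
Gaussian vectors $g_{i,e}$ for $i\in[M]$ and $e\in[m_0]$. The sketch consists of
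the bits $\sigma_{i,e}=\sgn\ip{g_{i,e}}{\xi(u)}$. From any bit string $\sigma$
and the point $v$, the decoder forms
\[
\hat Z^{(i)}(X)=\sum_{s\ge0}X^s\,\frac{\sqrt{\pi/2}}{m_0}
\sum_{e=1}^{m_0}\sigma_{i,e}\ip{g_{i,e}}{\bar b_s},\qquad
\hat G=1-\sum_{m=1}^Ma_m\prod_{i=1}^m\hat Z^{(i)}.
\]
It clips the coefficient $\hat G_j$ to $[-\Gamma_j/3,\Gamma_j/3]$ and multiplies
it by $rW$. This defines $h_j$ and gives the second bound in (b). Only
coefficients of degree at most $J$ need to be computed.

Suppose that $\sigma$ is the true sketch. For a unit vector $\xi$ we have
$\E[\sgn\ip g\xi\,\ip gb]=\sqrt{2/\pi}\,\ip\xi b$. So the $\hat Z^{(i)}$ are
independent with mean $Z$, and $\E\hat G=G$. Let $q\ge2$ be a constant. By the
Marcinkiewicz--Zygmund inequality, the $L_q$ norm of $\hat Z^{(i)}_s-Z_s$ is at
most $C_q|\bar b_s|_2/\sqrt{m_0}$. By Lemma~\ref{lem:layers},
$\sum_s\theta_-^s|\bar b_s|_2=O(\sum_s2^{-\eta s})=O(1)$. Since also
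$\|Z\|_{\theta_-}\le1+\tau$, we can choose $m_0$ so that the random variable
$\|\hat Z^{(i)}\|_{\theta_-}$ has $L_q$ norm at most $1+2\tau$. Submultiplicativity
and independence then give
\[
\big(\E|\hat G_j|^q\big)^{1/q}\le\theta_-^{-j}\big(1+(1+2\tau)^M\big)
\le\alpha^\eta\,\Gamma_j/3.
\]
Clipping therefore changes the mean by at most $\alpha^{\eta q}\Gamma_j/3$. As
$\Gamma_j\le\alpha^{-O(p)}$ for $j\le J$, this is at most $\alpha^2/6$ for a
suitable $q$ depending only on $p$ and $\eta$.

Finally, take $N$ independent copies of the construction, indexed by $\nu$. The
clipped coefficients depend on $(A,x,y)$ only through $(u,v)$. Since $\|u\|\le1$
and $\|v\|\le4/\alpha$, there are $(\ell/\alpha)^{O(\ell)}$ such pairs. By
Hoeffding's inequality and a union bound, with probability $1-\beta$ every
average of $N$ clipped coefficients is within $\alpha^2/6$ of its mean.
Multiplying by $rW\le3$ proves (c).
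\end{proof}

\subsection{Proof of Theorem \ref{thm:interactive}}\label{sec:proof1}

Apply Lemma~\ref{lem:sketch} with $K=2$ and a small $\eta$. Let
$\gamma=\alpha/(J+1)$, so that $\gamma\ge\alpha^2$, and let
$T=\lfloor1/\alpha\rfloor+1$.

\paragraph{Centers}
The mechanism keeps a public list $c_0=0,c_1,\dots,c_t$ with $t\le T$. Let
$r_t(x)$ be the smallest scale $r$ such that some center is within distance $r$
of $x$. Let $A_t(x)=(c_i,r_t(x))$, where $c_i$ is the first such center. The
anchor of $x$ changes only when $r_t(x)$ decreases, and the new anchor then uses
the newest center. So each record has at most $L+1$ anchors during a run. Let
$\drop(y)$ be the amount by which $\E_{x\sim\D}\,r_t(x)$ would decrease if $y$
were appended to the list. Define
\[
F_j(y)=\E_{x\sim\D}\,f_j(A_t(x),x,y).
\]

\paragraph{Experts}
An \emph{expert} is a tuple $z=(i,i',r,\nu,\sigma)$ with
$i,i'\in\{0,\dots,T+1\}$, $r\in\calR$, $\nu\in[N]$ and $\sigma\in\{\pm1\}^B$. It
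stands for a record that uses the anchor $(c_i,r)$ until center $i'$ arrives.
When the newest center is $c_t$, its value at level $j$ is
\[
H_j(z,y)=\begin{cases}
(L+1)\,h_j((c_i,r),\nu,\sigma,y)&\text{if }i\le t<i',\\
0&\text{otherwise.}\end{cases}
\]
Thus $|H_j|\le\bar\Gamma_j:=(L+1)\Gamma_j$. The set $\calE$ of experts has
polynomial size, and $\ln(|\calE|/N)=O(\log(1/\alpha))$. Put
\[
T_j=\big\lfloor2\bar\Gamma_j^2\ln(|\calE|/N)/\gamma^2\big\rfloor+1.
\]
The mechanism is given in Figure~\ref{fig:lp}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{.96\textwidth}
{\bf Releasing $\ell_p$ distance queries interactively}

\medskip
{\bf Setup:} Draw the sketches. For $0\le j\le J$, let $w_j$ be the uniform
distribution on $\calE$. Start a center tester with budget $T$, and for each
level $j$ a tester with budget $T_j$. Each tester has privacy parameters
$\eps/(J+2)$ and $\delta/(J+2)$. If any tester halts, answer $0$ from then on.

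\medskip
{\bf On query $y$:}
\begin{enumerate}
\item Give $\drop(y)-2\alpha$ to the center tester. If the reply is high, append
$y$ to the centers.
\item For each level $j$, compute $\hat F_j(y)=\E_{z\sim w_j}H_j(z,y)$. For
$\varsigma=+1$ and then $\varsigma=-1$, give
$\varsigma(F_j(y)-\hat F_j(y))-3\gamma$ to tester $j$. At the first high reply,
multiply each $w_j(z)$ by $\exp(\varsigma\gamma H_j(z,y)/\bar\Gamma_j^2)$,
normalize, and restart this level. Move on when both replies are low.
\item Output $\sum_{j=0}^J\hat F_j(y)$.
\end{enumerate}
\end{minipage}}
\caption{The mechanism of Theorem~\ref{thm:interactive}.}\label{fig:lp}
\end{figure}

\paragraph{Privacy}
The centers, weights and answers are functions of the queries, the
data-independent sketch randomness, and the replies of the testers. Given these,
$\drop(y)$ has sensitivity $1/n$, and $F_j(y)$ has sensitivity
$12\alpha^{-\eta}\theta_+^{-j}/n$ by Lemma~\ref{lem:sketch}(b). The mechanism is
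therefore $(\eps,\delta)$-differentially private by composition.

\paragraph{Accuracy}
Assume that Lemma~\ref{lem:sketch}(c) holds, that the center tester has error at
most $\alpha$, and that the other testers have error at most $\gamma$. We check
below how large $n$ must be for this.

Each appended center lowers $\E_x\,r_t(x)\in[0,1]$ by at least $\alpha$, so the
center tester never halts. After step~1 we have $\drop(y)\le3\alpha$, either
because the reply was low or because $y$ is now a center. If
$\|x-y\|\le r_t(x)/2$ and $r_t(x)>2^{-L}$, then appending $y$ would at least
halve $r_t(x)$. Hence
\begin{equation}\label{eq:near}
\E_{x\sim\D}\big[r_t(x)\,\one[\|x-y\|\le r_t(x)/2]\big]
\le2\,\drop(y)+2^{-L}\le7\alpha.
\end{equation}

To bound the number of updates, fix the entire run. For each record $x$, list a
triple $(i,i',r)$ for each of its anchors $(c_i,r)$. Here $i'$ is the index of
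the center that replaces this anchor, or $T+1$ if none does. Pad the list to
length $L+1$ with copies of $(0,0,1)$. Define a distribution $\pi^*$ on $\calE$
by picking a uniform record $x$, a uniform triple from its list, and a uniform
$\nu$, and setting $\sigma=\sigma_\nu((c_i,r),x)$. At any time, exactly one triple
in the list of $x$ has $i\le t<i'$, and it describes $A_t(x)$. So by
Lemma~\ref{lem:sketch}(c), throughout the run,
\[
|\E_{z\sim\pi^*}H_j(z,y)-F_j(y)|\le\gamma.
\]
A high reply at level $j$ implies $\varsigma(F_j(y)-\hat F_j(y))\ge2\gamma$, and
hence $\varsigma(\E_{\pi^*}H_j-\E_{w_j}H_j)\ge\gamma$. With
$\mu=\gamma/\bar\Gamma_j^2$, Hoeffding's lemma shows that the update changes the
relative entropy $\mathrm{KL}(\pi^*\|w_j)$ by
\[
-\mu\varsigma\,\E_{\pi^*}H_j+\ln\E_{w_j}e^{\mu\varsigma H_j}
\le-\mu\gamma+\frac{\mu^2\bar\Gamma_j^2}{2}=-\frac{\gamma^2}{2\bar\Gamma_j^2}.
\]
Since $\nu$ is uniform, $\pi^*(z)\le1/N$ for every $z$. The relative entropy
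therefore starts at no more than $\ln(|\calE|/N)$. It follows that level $j$ has
fewer than $T_j$ updates, and no tester halts.

When an answer is given, $|\hat F_j(y)-F_j(y)|\le4\gamma$ for every $j$. By
Lemma~\ref{lem:sketch}(a) and \eqref{eq:near}, the error is at most
$4\alpha+11\alpha+21\alpha=36\alpha$.

\paragraph{Database size and running time}
Give each tester, and Lemma~\ref{lem:sketch}, failure probability $\beta/(J+3)$.
Write $\Lambda=\sqrt{\log(1/\delta)}\log(k/\beta)$. Tester $j$ receives at most
$2(k+T_j)$ functions, and
$\sqrt{T_j}\le\alpha^{-1-2\eta}\theta_-^{-j}\,\polylog(1/\alpha)$. By
Lemma~\ref{lem:svt}, its error is at most $\gamma$ once
\[
\eps n\ge\Lambda\,\alpha^{-2-3\eta}\,(\theta_-\theta_+)^{-j}\,\polylog(1/\alpha).
\]
The center tester needs only $\eps n\ge\Lambda\alpha^{-3/2}\polylog(1/\alpha)$.
Now $(\theta_-\theta_+)^{-1}=2^{p/2-2+2\eta}$ and $j\le J$. So all conditions hold
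if $\eps n\ge\Lambda\alpha^{-\chi}\polylog(1/\alpha)$, where
\[
\chi=2+3\eta+\frac{1+\eta}{1-\eta}\max\Big\{0,\frac p2-2+2\eta\Big\}.
\]
As $\eta\to0$, we have $\chi\to\max\{2,p/2\}$. Solving for $\alpha$ and renaming
$\eta$ gives the stated error. A query causes at most $\sum_jT_j=\poly(1/\alpha)$
updates, each test or update takes polynomial time, and $1/\alpha\le n$. \qed

\subsection{Proof of Theorem \ref{thm:offline}}\label{sec:proof2}

With no queries to draw on, we must find centers from the data. The \emph{mass}
of a set is the fraction of records in it, and $\mathcal B(y,r)$ denotes a closed
$\ell_p$ ball.

\begin{lemma}\label{lem:centers}
For a large enough constant $K_0$ and
$n\ge\poly(\ell,1/\alpha,1/\eps,\log(1/\beta))$, a polynomial-time
$\eps$-differentially private algorithm outputs sets $C_r$, $r\in\calR$, each of
at most $4/\alpha$ points and with $C_1=\{0\}$, such that the following holds
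with probability $1-\beta$. For every $r\in\calR$ and $y\in\X$, if
$\mathcal B(y,r/K_0)$ has mass at least $\alpha$, then some point of $C_r$ is
within $r/2$ of $y$.
\end{lemma}

\begin{proof}
For a Gaussian vector $g$, the bits $\sgn\ip g{\xi(u)}$ and $\sgn\ip g{\xi(u')}$
differ with probability equal to the angle between $\xi(u)$ and $\xi(u')$ divided
by $\pi$. By \eqref{eq:holder}, there are constants $\vartheta>0$ and
$K_0\ge100$ such that this probability is at least $\vartheta$ when
$\|u-u'\|\ge1/200$, and at most $\vartheta/8$ when $\|u-u'\|\le2/K_0$. Let a
\emph{hash function} consist of $\lceil3\ln(1/\alpha)/\vartheta\rceil$ independent
such bits. It has $\poly(1/\alpha)$ buckets. Pairs of the first kind collide with
probability at most $\alpha^3$, and pairs of the second kind with probability at
least $\alpha$.

The set $C_1$ has the required property. Given $C_r$, we construct $C_{r/2}$ in
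two steps.
\begin{enumerate}
\item For each $c\in C_r$, draw $O(\alpha^{-2}\log(n/(\alpha\beta)))$ hash
functions. Apply them to $u=[(x-c)/r]$ for the records $x$ covered by $(c,r)$.
For each bucket, release noisy values of its mass and of
$\E_{x\sim\D}[u\cdot\one[x\text{ is in the bucket}]]$. If the noisy mass is
positive, let $\bar u$ be the second quantity divided by the first, and call
$c+r\bar u$ a candidate.
\item For each candidate $z$, release the noisy mass of $\mathcal B(z,r/25)$, and
discard $z$ if it is below $\alpha/2$. Let $C_{r/2}$ be a maximal set of
remaining candidates with pairwise distances greater than $2r/25$, truncated to
at most $4/\alpha$ points.
\end{enumerate}
In total we release $\poly(\ell/\alpha)\log(n/\beta)$ numbers, each of
sensitivity at most $2/n$. Laplace noise and basic composition give
$\eps$-differential privacy. For $n$ as stated, every noise term is at most
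$\alpha^3/\ell$ with probability $1-\beta/2$. The balls around the selected
candidates are then disjoint and have mass at least $\alpha/4$, so truncation
removes nothing.

Fix $c\in C_r$ and a record $x^*$ covered by $(c,r)$, with rounded vector $u^*$.
Suppose that the covered records with $\|u-u^*\|\le2/K_0$ have mass at least
$\alpha$. For a random hash function, let $Y$ be the mass of the bucket of $x^*$,
and let $Y'$ be the mass of the records in that bucket with $\|u-u^*\|\ge1/200$.
Then $\E[Y-1000Y']\ge\alpha^2-1000\alpha^3\ge\alpha^2/2$. Since $Y-1000Y'\le1$,
it is at least $\alpha^2/4$ with probability at least $\alpha^2/4$. By a union
bound, with probability $1-\beta/2$ some drawn hash function achieves this for
each such triple $(r,c,x^*)$. For that function $Y\ge\alpha^2/4$ and
$Y'\le Y/1000$, so
\[
\|\bar u-u^*\|\le\frac1{200}+\frac2{1000}+O(\alpha).
\]

Now let $\mathcal B(y,r/(2K_0))$ have mass at least $\alpha$, and let $x^*$ be a
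record in it. By induction, some $c\in C_r$ is within $r/2$ of $y$. All records
in the ball are covered by $(c,r)$ and have
$\|u-u^*\|\le1/K_0+2\alpha\le2/K_0$. The previous paragraph thus gives a
candidate $z$ with $\|z-y\|\le r/50$. This candidate is not discarded, because
$\mathcal B(z,r/25)$ contains $\mathcal B(y,r/(2K_0))$. Hence some point of
$C_{r/2}$ is within $r/50+2r/25\le r/4$ of $y$.
\end{proof}

We can now prove the theorem. Run Lemma~\ref{lem:centers} with parameters
$\eps/2$ and $\beta/3$, and take $\bigcup_rC_r$ as the list of centers. Define the
scale $r(x)$ and anchor $A(x)$ of each record as in Section~\ref{sec:proof1}.
Apply Lemma~\ref{lem:sketch} with $K=2K_0$, $\eta=1/4$ and failure probability
$\beta/3$. Let $\pi^*$ be the distribution of $z=(A(x),\nu,\sigma_\nu(A(x),x))$
for a uniform record $x$ and a uniform $\nu$. This is a vector of polynomial
dimension with $\ell_1$ sensitivity $2/n$. Add Laplace noise of scale
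$4/(\eps n)$ to each entry to get $\tilde\pi$, and publish it with the centers and
the sketch randomness. The result is $\eps$-differentially private. The answer
to $y$ is
\[
\sum_{j=0}^J\sum_z\tilde\pi(z)\,h_j(z,y).
\]

Since $\sum_j\Gamma_j\le\poly(1/\alpha)$, for $n$ as stated the noise changes
every answer by at most $\alpha$, with probability $1-\beta/3$. It remains to
bound the last term in Lemma~\ref{lem:sketch}(a). Fix $y$ and a scale
$r>2^{-L}$, and consider the records with $r(x)=r$ and $\|x-y\|\le r/K$. If their
mass were at least $\alpha$, then $C_{r/2}$ would contain a point within $r/4$ of
$y$. That point would be within $r/2$ of these records, contradicting $r(x)=r$.
Therefore
\[
\E_{x\sim\D}\big[r(x)\,\one[\|x-y\|\le r(x)/K]\big]
\le\alpha\sum_{r\in\calR}r+2^{-L}\le3\alpha.
\]
By Lemma~\ref{lem:sketch}(a) and (c), every answer has error $O(\alpha)$. \qed

\section{Releasing Arbitrary Distance Queries via a Single Center}

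We now assume nothing about the metric except that we can evaluate it.

\begin{theorem}\label{thm:metric}
For every metric space of diameter at most $1$ and every $\eta\in[1/n,1]$, there
is an interactive $(\eps,\delta)$-differentially private mechanism that evaluates
$n+1$ distances per query. With probability $1-\beta$, each of its $k$ answers
$a(y)$ satisfies
\[
F(y)-\alpha\le a(y)\le(3+\eta)F(y)+\alpha,\qquad
\alpha=O\left(\frac{\sqrt{\log n\,\log(1/\delta)}\,\log(kn/\beta)}
{\eps n\sqrt\eta}\right).
\]
\end{theorem}

\begin{remark}
Taking $\eta=n^{-2/3}$ gives ratio exactly $3$, with additive error
$\tilde O(n^{-2/3}/\eps)$.
\end{remark}

\begin{proof}
Let $\tau_m=(1+\eta/2)^{-m}$, and let $M=O(\eta^{-1}\log n)$ be the least integer
with $\tau_M\le1/n$. We use one tester, with budget $M$, sensitivity $1/n$ and
error $E$. The mechanism keeps a center $c$, initially the first query, and a
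counter $m$, initially $0$. On a query $y$, as long as $m<M$ and the tester
replies high to $\tau_{m+1}-F(y)$, it sets $c\leftarrow y$ and
$m\leftarrow m+1$. It then outputs
\[
a(y)=\tau_m+d(c,y).
\]
This is post-processing of the tester, so it is private.

We always have $F(c)\le\tau_m+E$. Hence $F(y)\le F(c)+d(c,y)\le a(y)+E$. For the
other direction, the loop ends either with $m=M$ or with a low reply, so
$\tau_m\le(1+\eta/2)(F(y)+E)+1/n$. Averaging the triangle inequality over the
records gives $d(c,y)\le F(c)+F(y)$. Therefore
\[
a(y)\le2\tau_m+E+F(y)\le(3+\eta)F(y)+4E+2/n.
\]
At most $k+M$ tests are made, and Lemma~\ref{lem:svt} bounds $E$.
\end{proof}

\section{Limits of Private Release}

In this section, \emph{private} means $(1,1/(10n))$-differentially private, and
$n$ is sufficiently large. We rely on Tardos's fingerprinting code. A word in
$\{0,1\}^k$ is \emph{feasible} for a matrix $V\in\{0,1\}^{n\times k}$ if it agrees
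with $V$ on every constant column.

\begin{lemma}[\cite{Tar08}]\label{lem:tardos}
For some $k=\Theta(n^2\log n)$, one can efficiently sample a matrix
$V\in\{0,1\}^{n\times k}$ and a secret, efficiently computable rule that maps
each word to a set of accused rows, such that:
\begin{enumerate}
\item Any algorithm given $V$ outputs a feasible word that accuses no row with
probability at most $n^{-2}$.
\item For each $i$, any algorithm given $V$ without row $i$ outputs a word that
accuses $i$ with probability at most $n^{-2}$.
\end{enumerate}
\end{lemma}

It follows that no private algorithm, given the rows of $V$ as its records,
outputs a feasible word with probability $2/3$. Otherwise some row $i$ would be
accused with probability at least $1/(2n)$. Replacing that row by a fixed one and
applying privacy bounds the same probability by $e\,n^{-2}+1/(10n)$, which is
smaller.

\subsection{Optimality of the Exponent and the Ratio}

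\begin{theorem}\label{thm:lower}
For some $k=\ell=\Theta(n^2\log n)$, no private mechanism, whatever its running
time, does either of the following with probability $2/3$.
\begin{enumerate}
\item Answer $k$ distance queries in the $\ell_p$ ball of radius $1/2$, where
$p\ge2$, with error less than $2^{-p}k^{-1/p}$.
\item Answer $k$ distance queries in $([0,1]^\ell,\|\cdot\|_\infty)$ with
$F(y)-\alpha\le a(y)\le CF(y)+\alpha$, where $C<3$ and $\alpha=(3-C)/7$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, let $s=k^{-1/p}$. Record $i$ has coordinates
$s(2V_{ij}-1)/2$, and query $j$ is half the $j$-th standard basis vector. The
$p$-th power of their distance is $2^{-p}((1\mp s)^p+1-1/k)$, with the sign
determined by $V_{ij}$. These two values lie in $[0,1]$ and differ by at least
$2^{1-p}ps$. The two distances therefore differ by at least $2^{1-p}s$. Rounding
each answer to the nearer one gives a feasible word.

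For the second part, record $i$ has coordinates $2V_{ij}/3$. Query $j$ has $1$ in
coordinate $j$ and $1/3$ elsewhere. Their distance is $1/3$ if $V_{ij}=1$ and $1$
if $V_{ij}=0$. Since $C/3+\alpha<1-\alpha$, thresholding the answers gives a
feasible word.
\end{proof}

\subsection{Convex Lipschitz Queries}

The next theorem concerns records short enough that private multiplicative
weights achieves vanishing additive error in exponential time.

\begin{theorem}\label{thm:hard}
Assume that one-way functions secure against polynomial-size circuits exist, and
fix $\gamma>0$. For some $k=\Theta(n^2\log n)$, no polynomial-time private
mechanism does either of the following with probability $2/3$.
\begin{enumerate}
\item Estimate $\E_{x\sim\D}\,\phi(x)$, to within a constant less than $1/2$, for
$k$ efficiently computable convex functions $\phi:[0,1]^\ell\to[0,1]$ that are
$1$-Lipschitz in the Euclidean norm, where $\ell=O(n^\gamma)$.
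\item Answer $k$ distance queries with ratio $C<3$ and additive error $(3-C)/7$,
as in Theorem~\ref{thm:lower}, in a certain efficiently computable metric whose
records have $O(n^\gamma)$ bits.
\end{enumerate}
If the mechanism has only black-box access to the queries, both statements hold
unconditionally.
\end{theorem}

For small $\gamma$, the conjecture of Huang and Roth \cite{HR14} promises error
$o(1)$ in the setting of the first part. So the conjecture is false if one-way
functions exist.

\begin{proof}
We first recall the hard counting queries of Ullman \cite{Ull13}. Let
$\mathrm{PRF}$ be a pseudorandom function with one-bit outputs and keys of length
$\lceil n^{\gamma/2}\rceil$. Record $i$ is the pair $(i,s_i)$, where $s_i$ is a
random key. It has $m=O(n^{\gamma/2})$ bits. Query $j$ is the circuit
\[
f_j(i,s)=Y_{ij}\oplus\mathrm{PRF}_s(j),\qquad\text{where }
Y_{ij}=V_{ij}\oplus\mathrm{PRF}_{s_i}(j)\text{ is hard-wired}.
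\]
Its value on record $i$ is $V_{ij}$. Suppose that an efficient private mechanism
turns these records and queries into a feasible word with probability $2/3$. By
Lemma~\ref{lem:tardos}(1), some $i$ is accused with probability at least
$1/(2n)$. Replace record $i$ by a fixed string, keeping the queries. Then $s_i$
is used only to mask row $i$ of $V$, so by pseudorandomness and
Lemma~\ref{lem:tardos}(2), $i$ is accused with probability $O(n^{-2})$. This
contradicts privacy. For black-box queries, use
$f_j(i,s)=V_{ij}\cdot\one[s=s_i]$ instead. Without record $i$, polynomially many
evaluations find $s_i$ with negligible probability, and the same contradiction
follows.

It remains to realize an arbitrary predicate $f:\{0,1\}^m\to\{0,1\}$ in each of
the two settings. For the first, let $\ell=4m^2$. Split the coordinates into $m$
blocks of size $4m$, and let $\bar x_b$ be the average of $x$ over block $b$. For
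$z\in\{0,1\}^m$ define
\[
\psi_z(x)=1-2\sum_{b=1}^m|\bar x_b-z_b|,\qquad
\phi_f(x)=\max\Big\{0,\ \max_{z:f(z)=1}\psi_z(x)\Big\}.
\]
On the cube, each $\psi_z$ is affine, and its gradient has $4m^2$ entries of
magnitude $1/(2m)$. So $\phi_f$ is convex and $1$-Lipschitz, with values in
$[0,1]$. We can have $\psi_z(x)>0$ only if $z$ is the rounding of $\bar x$, so
$\phi_f(x)$ is computable with one evaluation of $f$. Encode a record $z$ by
filling block $b$ with $z_b$. At that point $\phi_f$ equals $f(z)$, so answers
with error less than $1/2$ round to a feasible word.

For the second setting, let the points be the $m$-bit strings and the circuits on
$m$ bits. Put distinct points of the same kind at distance $2/3$, and let
$d(z,f)=1/3+2f(z)/3$. This is a metric, and thresholding as in
Theorem~\ref{thm:lower} gives a feasible word.
\end{proof}

\subsection{Fixed Feature Maps Do Not Suffice}

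A factorization mechanism approximates the answer for a record $x$ by an inner
product $\ip{a_x}{b_y}$ and releases a noisy average of the vectors $a_x$. Its
noise is proportional to $\Gamma/n$, where
$\Gamma=\sup_x|a_x|_2\cdot\sup_y|b_y|_2$ \cite{ENU20}. We show that such a
mechanism cannot give Theorem~\ref{thm:offline}.

\begin{theorem}\label{thm:gamma}
For every $p>2$ there is $c>0$ such that the following holds for all small
$\alpha$ and some $\ell=O(\alpha^{-p})$. If
$|\ip{a_x}{b_y}-\|x-y\|_p|\le\alpha$ for all $x,y$ in the $\ell_p$ ball of radius
$1/2$ in $\R^\ell$, then $\Gamma\ge\exp(\alpha^{-c})$.
\end{theorem}

\begin{proof}
Let $m$ be the largest integer with $s:=\frac12(2m)^{-1/p}\ge16\alpha$. Let
$\ell=2m$ and $Q=\lceil4\pi/s\rceil$. Identify $w\in\Z_{2Q}^m$ with the point
$s\cdot(\cos(\pi w_i/Q),\sin(\pi w_i/Q))_{i\le m}$ of the ball, and define
$\psi(z)=\E_w\ip{a_w}{b_{w+z}}$ for uniform $w$. By Parseval and Cauchy--Schwarz,
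the Fourier coefficients of $\psi$ have absolute sum at most $\Gamma$.

Draw the coordinates of $z$ independently. Each is $-1$, $0$ or $1$ with
probabilities $1/4$, $1/2$ and $1/4$, plus a \emph{jump} of $Q$ with probability
$\lambda$. Let $h(\lambda)=\E\,\psi(z)$, a polynomial in $\lambda$. If there are
$I$ jumps, then the distance between $w$ and $w+z$ is at most $s/8+4sI^{1/p}$,
and it is at least $s$ when $I\ge1$. Put $R=1/(2Q^2)$, so that
$mR=\Theta(m^{1-2/p})$ tends to infinity. Then
\[
h(1/m)-h(0)\ge s/3,\qquad
|h(\lambda)|=O\big(s(mR)^{1/p}\big)\quad\text{for }0\le\lambda\le R/2.
\]

The character indexed by $(j_1,\dots,j_m)$ has expectation
$\prod_i\cos^2(\pi j_i/2Q)\,(1-\lambda+\lambda(-1)^{j_i})$. A factor with $j_i=0$
equals $1$. For complex $|\lambda|\le R$, every other factor has modulus at most
$(1-Q^{-2})(1+2R)\le1$. So $|h|\le\Gamma$ on this disc. By Cauchy's estimate, the
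Taylor polynomial of $h$ of degree $D=\lceil\log_2(100\Gamma/s)\rceil$ is within
$s/100$ of $h$ on $[0,R/2]$. Markov's inequality bounds its derivative there by
$O(D^2s(mR)^{1/p}/R)$, yet it changes by at least $s/4$ between $0$ and $1/m$.
Hence $D^2=\Omega((mR)^{1-1/p})$, which is a positive power of $1/\alpha$. Since
$\log_2\Gamma\ge D-O(\log(1/\alpha))$, the theorem follows.
\end{proof}

\section{Conclusions}

Efficient private release does not require an embedding into $\ell_1$, or a good
fixed feature map. Choosing centers adaptively gives purely additive error in
every $\ell_p$ with $p<\infty$, and the optimal ratio in general metrics.
Convexity and Lipschitz continuity alone give nothing, since they can encode any
counting query.

Two gaps remain in our $\ell_p$ bounds. We do not know how the degree of the
running time must grow with $p$. Also, for $2<p<4$ our upper bound of roughly
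$n^{-1/2}$ does not meet the lower bound of roughly $n^{-2/p}$. The upper bound
there comes from treating the sketches as an unstructured universe, and we expect
that it can be improved.

\begin{conjecture}
For every $p\in(2,4)$ there is $c>0$ such that, for fixed $\eps$, $\ell_p$
distance queries in any dimension can be answered interactively in polynomial
time with error $n^{-1/2-c}\,\polylog(k/(\beta\delta))$.
\end{conjecture}

\end{document}
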